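\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\om}{\bm{\omega}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{THMAP}{Theorem A'}
\newtheorem*{THMBP}{Theorem B'}
\newtheorem*{THMCP}{Theorem C'}

\begin{document}

\title[Quasiperiodicity characterizes the algebraic case]{Level spacing statistics for the multi-dimensional quantum harmonic oscillator: quasiperiodicity characterizes the algebraic case}
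\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 81Q50, 11J13, 11J71, 37A17}
\keywords{Quantum harmonic oscillator, level spacings, Steinhaus problem, almost periodicity}

\begin{abstract}
Haynes and Roeder studied the quantum harmonic oscillator whose frequency ratios $\omega_1,\ldots,\omega_d$, together with $1$, are a basis of a number field. They showed that the ratios of neighboring level spacings take finitely many values, and that the spacing statistics near energy $E$ are asymptotically quasiperiodic in $\log E$. We find all frequencies with these properties. Each holds if and only if the rational span of $1,\omega_1,\ldots,\omega_d$ is a field, even when quasiperiodicity is weakened to almost periodicity. No Diophantine hypothesis is needed. This answers a question of Haynes and Roeder. In their setting, with $d\ge2$, we also obtain the error term $O(E^{-2+\epsilon})$, where the exponent $2$ is optimal. Finally, the spacing distribution never has a nondegenerate limit, and for rationally independent frequencies the distribution of ratios never has a limit.

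The characterization is proved for the values modulo one of an arbitrary irrational linear form on the dilates of an arbitrary convex region.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fine structure of the spectrum of a quantum harmonic oscillator at high energy. Haynes and Roeder \cite{HR} found that this structure evolves quasiperiodically in the logarithm of the energy when the frequencies come from a basis of a number field. They asked whether one of their conclusions forces this hypothesis. We show that each of them does, and we sharpen their asymptotic formula.

The problem is a special case of one about a linear form modulo one. Following \cite{HR}, we state the results first for the oscillator and then for linear forms.

\subsection{Physical Perspective}

After an affine change of the energy scale, the levels of the $(d+1)$-dimensional oscillator are the numbers
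\[
\varepsilon=m_0+m_1\omega_1+\cdots+m_d\omega_d,\qquad m_0,\ldots,m_d\in\ZZ_{\ge0},
\]
where the $\omega_j>0$ are the ratios of frequencies. We always assume that some $\omega_j$ is irrational, and we write
\[
\Phi=\QQ+\QQ\omega_1+\cdots+\QQ\omega_d .
\]
Let $\varepsilon_1<\cdots<\varepsilon_N$ be the distinct levels in the window $[\E,\E+1)$. The \emph{spacings} are $\delta_i=\varepsilon_{i+1}-\varepsilon_i$, the \emph{normalized spacings} are $N\delta_i$, and the \emph{ratios} are $\rho_i=\delta_i/\delta_{i-1}$.

Berry and Tabor \cite{BT} noticed that these spacings do not obey the Poisson law expected of an integrable system, and raised the question of whether they obey any limit law. For $d=1$, Bleher showed that there is no limit for generic $\omega_1$ \cite{B2}, and that for the golden mean the distribution is asymptotically periodic in $\log\E$ \cite{B1}. Limit laws do exist for random frequencies \cite{B2,Mar}. Asymptotic quasiperiodicity was proved for bases of number fields of unit rank one by Bleher, Homma, Ji, Roeder and Shen \cite{BHJRS}, and for bases of all real number fields in \cite{HR}.

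We need some terminology. The \emph{distribution} of a finite list is the probability measure giving equal weight to its terms. For a metric space $Z$, let $\Prob(Z)$ be the space of probability measures on $Z$, with the metric
\[
\dist(\mu,\mu')=\sup\Big\{\Big|\int\varphi\,d\mu-\int\varphi\,d\mu'\Big|:\ |\varphi|\le1,\ \varphi\text{ is $1$-Lipschitz}\Big\}
\]
of weak convergence. We use the Euclidean metric on $(0,\infty)^l$ and any compatible metric on the compact space $[0,\infty]$. A continuous map $f$ from $\RR$ to a metric space is \emph{almost periodic} if every sequence of its translates has a uniformly convergent subsequence. The quasiperiodic maps $s\mapsto G(\bm\theta s)$, with $G$ continuous on a torus $\TT^k=\RR^k/\ZZ^k$, are examples. We call $F(t)$ \emph{asymptotically almost periodic in $\log t$} if $\dist(F(t),f(\log t))\to0$ as $t\to\infty$ for some almost periodic $f$. If $f$ is periodic we call $F$ \emph{asymptotically periodic}.

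\begin{THMA}
The following are equivalent.
\begin{itemize}
\item[(1)] {\bf Algebraicity:} $\Phi$ is a field.
\item[(2)] {\bf Uniform Labeling:} For some factor $u(\E)>0$, the rescaled spacings $u(\E)\delta_i$ lie in a fixed finite set for all large $\E$.
\item[(3)] {\bf Uniform Set of Ratios:} The ratios lie in a fixed finite set for all large $\E$.
\item[(4)] {\bf Almost Periodicity of Spacings:} For some factor $u(\E)>0$, the distribution of the $u(\E)\delta_i$ is asymptotically almost periodic in $\log\E$, in the space $\Prob((0,\infty))$.
\item[(5)] {\bf Almost Periodicity of Ratios:} The distribution of the ratios is asymptotically almost periodic in $\log\E$, in the space $\Prob([0,\infty])$.
\end{itemize}
\end{THMA}

The formulas in \cite[Theorems A and B]{HR} involve both a linear flow on a torus and a vector of fractional parts $\{\bm\beta\log\E\}$. Their error term is an unspecified negative power of $\E$, and the proof contains a lattice point error $O(\E^{-1})$. One does better by using the variable
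\[
T=\E+1+\tfrac12(\omega_1+\cdots+\omega_d),
\]
which is the energy at the center of the window, zero-point energy included.

\begin{THMB}
Let $d\ge2$ and let $1,\omega_1,\ldots,\omega_d$ be a basis of a number field. There are $\bm\theta\in\RR^d$ and Lipschitz maps $G,G':\TT^d\to\Prob((0,\infty))$ such that, for every $\epsilon>0$, the distributions of the normalized spacings and of the ratios are within $O(T^{-2+\epsilon})$ of $G(\bm\theta\log T)$ and $G'(\bm\theta\log T)$, respectively. For the normalized spacings the error is not $o(T^{-2})$.
\end{THMB}

We can also decide when the behavior is simpler than quasiperiodic. Recall that $\om=(\omega_1,\ldots,\omega_d)$ is \emph{singular} if $t^d\min_{0<|\bm m|\le t}\|\bm m\cdot\om\|\to0$, where $\bm m\in\ZZ^d$ and $\|\cdot\|$ is the distance to $\ZZ$. Singular vectors form a null set, and no irrational number is singular.

\begin{THMC}
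Let $1,\omega_1,\ldots,\omega_d$ be linearly independent over $\QQ$.
\begin{itemize}
\item[(1)] The distribution of the normalized spacings converges as $\E\to\infty$ if and only if $\om$ is singular. The limit is then the unit mass at $0$.
\item[(2)] For nonsingular $\om$, it is asymptotically periodic in $\log\E$ if and only if $d=1$ and $\omega_1$ is quadratic.
\item[(3)] The distribution of the ratios never converges.
\end{itemize}
\end{THMC}

\subsection{Mathematical Perspective}

Let $\om\in\RR^d\setminus\QQ^d$, define $\Phi$ as above, and put $k=\dim_\QQ\Phi-1$, so that $1\le k\le d$. Let $R\subset\RR^d$ be bounded and convex with nonempty interior. The set
\[
Y(t)=\{m_0+\bm m\cdot\om:\ m_0\in\ZZ,\ \bm m\in tR\cap\ZZ^d\}
\]
has period $1$. Let $y_1<\cdots<y_{N(t)}$ be its points in a half-open window of length $1$. The window is $[0,1)$ by default, but our arguments allow it to depend on $t$. Put $\delta_i(t)=y_{i+1}-y_i$. We write $\mu_t^l$ for the distribution of the words
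\[
N(t)\big(\delta_i(t),\ldots,\delta_{i+l-1}(t)\big),\qquad 1\le i\le N(t)-l,
\]
and we set $\mu_t=\mu_t^1$. We write $\nu_t$ for the distribution of the ratios $\rho_i(t)=\delta_i(t)/\delta_{i-1}(t)$.

The oscillator is the case in which all $\omega_j>0$, $t=\E+1$, the window is $[t-1,t)$, and
\begin{equation}\label{eq:simplex}
R=\{\bm x\in\RR^d:\ x_1,\ldots,x_d\ge0,\ \bm x\cdot\om<1\}.
\end{equation}

For $d=1$ there are at most three distinct spacings, by the Three Gap Theorem. For $d\ge2$ their number is bounded when $\om$ is badly approximable, by a theorem of Boshernitzan and Dyson (see \cite{BHJRS}), and is unbounded for almost every $\om$ \cite{HM}. For cubic $\om$ it becomes unbounded if non-homothetic dilations are allowed \cite{Hay}. The properties in the next theorem are much more restrictive than a bound on the number of spacings.

\begin{THMAP}
For every $\om$ and $R$ as above, the following are equivalent.
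\begin{itemize}
\item[(1)] $\Phi$ is a field.
\item[(2)] There are $u(t)>0$ and a finite set containing $u(t)\delta_i(t)$ for all large $t$ and all $i$.
\item[(3)] There is a finite set containing $\rho_i(t)$ for all large $t$ and all $i$.
\item[(4)] For some $u(t)>0$, the distribution of the $u(t)\delta_i(t)$ is asymptotically almost periodic in $\log t$, in $\Prob((0,\infty))$.
\item[(5)] $\nu_t$ is asymptotically almost periodic in $\log t$, in $\Prob([0,\infty])$.
\item[(6)] There is a finite set $\mathcal R\subset(0,\infty)$ such that $\nu_t(O)\to1$ for every open set $O\supset\mathcal R$.
\end{itemize}
\end{THMAP}

\begin{remark}
Question 1 of \cite{HR} asks whether {\rm(3)} forces $1,\omega_1,\ldots,\omega_d$ to be a basis of a number field. Points are listed there with multiplicity, so the ratios are defined for large $t$ only if $k=d$. The answer is therefore yes, for every $R$.
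\end{remark}

\begin{THMBP}
Suppose that $\Phi$ is a field. There are $\bm\theta\in\RR^k$ and, for each $l\ge1$, a Lipschitz map $G_l:\TT^k\to\Prob((0,\infty)^l)$ with the following properties.
\begin{itemize}
\item[(1)] {\bf General Regions:} $\dist(\mu_t^l,G_l(\bm\theta\log t))=O(t^{-1})$. If $l=1$ and $R=[0,1)^d$, the left side is not $o(t^{-1})$.
\item[(2)] {\bf The Oscillator:} Let $k=d\ge2$, let all $\omega_j>0$, let $R$ be given by \eqref{eq:simplex}, and put $T=t+\frac12\sum_j\omega_j$. Then $\dist(\mu_t^l,G_l(\bm\theta\log T))=O(T^{-2+\epsilon})$ for every $\epsilon>0$. If $l=1$, the left side is not $o(T^{-2})$.
\end{itemize}
Both upper bounds hold for $\nu_t$, with $G_l$ replaced by the image of $G_2$ under $(h_1,h_2)\mapsto h_2/h_1$.
\end{THMBP}

For $k=d$, the upper bound in Part (1) is essentially a reformulation of the theorems of \cite{HR} on a single torus. The case $k<d$, the lower bounds and Part (2) go beyond them.

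In the next theorem, the meaning of ``singular'' for $k<d$ is given in Section \ref{sec:prelim}. Limits are taken in $\Prob([0,\infty])$.

\begin{THMCP}
\leavevmode
\begin{itemize}
\item[(1)] If $\om$ is singular, then $\mu_t$ tends to the unit mass at $0$. Otherwise $\mu_t$ has no limit, and it is asymptotically almost periodic in $\log t$ if and only if $\Phi$ is a field.
\item[(2)] If $\om$ is nonsingular and $\overline R$ is a polytope, then $\mu_t$ is asymptotically periodic in $\log t$ if and only if $\Phi$ is a quadratic field.
\item[(3)] If $k=d$ and $\overline R$ is a simplex or a product of simplices, then $\nu_t$ has no limit.
\end{itemize}
\end{THMCP}

We have not removed the hypotheses from Part (3). By Theorem A', only the case of a field remains.

\begin{question}
Are there any $\om$ and $R$ for which $\nu_t$ converges?
\end{question}

\subsection{Plan for the paper}

Theorems A, B and C are special cases of their primed versions. After the preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:bad} that each of (4), (5) and (6) forces $\om$ to be badly approximable. Section \ref{sec:lattice} expresses the statistics in terms of a diagonal flow on the space of lattices. This viewpoint is due to Marklof \cite{Mar}, Marklof and Str\"ombergsson \cite{MS}, and Haynes and Marklof \cite{HM}, and we combine it with the partitions of \cite{BHJRS,HR}.

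The main step is in Section \ref{sec:rigid}. If $\Phi$ is not a field, the orbit accumulates on two lattices which differ by a shear. Almost periodicity would give them the same statistics at all times, and we show that the statistics detect the shear. Theorems B' and C' are proved in Sections \ref{sec:qp} and \ref{sec:limits}, and Section \ref{sec:example} contains examples.

\section{Notation and preliminary results}\label{sec:prelim}

Implied constants may depend on $\om$, $R$, $l$ and $\epsilon$, and $t$ is always large. We write $x_+=\max(x,0)$.

We use three standard facts about an almost periodic map $f$; see \cite[Chapter 1]{LZ}.
\begin{itemize}
\item[(AP1)] The closure of $f(\RR)$ is compact. A uniform limit of translates of $f$ is almost periodic, and its range has the same closure.
\item[(AP2)] For each $r>0$, the image of every sufficiently long interval is $r$-dense in $f(\RR)$.
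\item[(AP3)] Two almost periodic maps whose distance tends to $0$ at $+\infty$, or at $-\infty$, are equal.
\end{itemize}
Suppose that $\dist(F(t),f(\log t))\to0$. By (AP2), the set of limit points of $F$ at infinity is $\overline{f(\RR)}$. Moreover, if $I_j$ are intervals whose lengths and left endpoints tend to infinity, then
\begin{equation}\label{eq:recur}
\text{each limit point of $F$ is the limit of a sequence $F(e^{s_j})$ with $s_j\in I_j$.}
\end{equation}

Let $\Gamma=\ZZ+\ZZ\omega_1+\cdots+\ZZ\omega_d$. Identify $\Phi/\QQ$ with $\QQ^k$. Let $\gamma^*\in\RR^k$ be the image of $\gamma\in\Phi$, multiplied by the positive constant which gives the lattice
\[
\Lambda_0=\{(\gamma^*,\gamma):\gamma\in\Gamma\}\subset\RR^k\times\RR
\]
covolume one. If $k=d$ we take $(m_0+\bm m\cdot\om)^*=\bm m$. We write points of $\RR^k\times\RR$ as $z=(x(z),h(z))$, and call $h(z)$ the \emph{height}. Vectors of height zero are \emph{horizontal}.

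Let $\pi:\RR^d\to\RR^k$ be the linear surjection with $\pi(\bm m)=(\bm m\cdot\om)^*$ for $\bm m\in\ZZ^d$. Let $W$ be the interior of $\pi(R)$, let $v$ be its volume, and let $D$ be its diameter.

\begin{lemma}\label{lem:window}
If $\gamma\in Y(t)$ then $\gamma^*\in t\overline W$. Conversely, there is a constant $C_0$ such that $\gamma\in\Gamma$ belongs to $Y(t)$ whenever the ball $B(\gamma^*,C_0)$ lies in $tW$.
\end{lemma}

\begin{proof}
The first claim is clear. Fix a ball $B(\bm p,r)\subset R$. The solutions $\bm m\in\ZZ^d$ of $\bm m\cdot\om\equiv\gamma\pmod1$ form a coset of a fixed lattice of full rank in $\ker\pi$. So there is a constant $c$ such that every ball of radius $cr$ centered on $\pi^{-1}(\gamma^*)$ contains a solution.

Take $C_0>2cD$ and $t\ge2c$. The point $\gamma^*+\frac{c}{t-c}(\gamma^*-t\pi(\bm p))$ lies in $B(\gamma^*,C_0)$, so it equals $t\pi(\bm p')$ for some $\bm p'\in R$. Then $(t-c)\bm p'+c\bm p$ lies in $\pi^{-1}(\gamma^*)$. By convexity, the ball of radius $cr$ about this point lies in $tR$.
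\end{proof}

If $\Gamma\cap\QQ=q^{-1}\ZZ$, then $\Gamma^*$ has covolume $q$, and each of its points has $q$ preimages in $\Gamma$ in any window of length one. Lemma \ref{lem:window} and the usual lattice point estimate therefore give, uniformly for convex $Q\subset\RR^k$,
\begin{equation}\label{eq:count}
\#\{i:\ y_i^*/t\in Q\}=t^k\vol(Q\cap W)+O(t^{k-1}).
\end{equation}
In particular $N(t)=vt^k+O(t^{k-1})$. Also, for $r\le1$, the proportion of $i$ for which $y_i^*/t$ is within $r$ of a given translate of $\partial W$ is $O(r+1/t)$.

Define the nonincreasing positive function
\[
\psi(t)=\min\{\gamma\in\Gamma:\ \gamma>0,\ |\gamma^*|\le t\}.
\]
We call $\om$ \emph{badly approximable} if $\inf_{t\ge1}t^k\psi(t)>0$, and \emph{singular} if $t^k\psi(t)\to0$. For $k=d$ these are the usual notions. For $k<d$ they are the same notions relative to the rank of $\Gamma$.

\begin{lemma}\label{lem:psi}
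Let $0<r\le1$.
\begin{itemize}
\item[(a)] Every spacing at scale $t$ is at least $\psi(Dt)$.
\item[(b)] The proportion of spacings exceeding $\psi(rt)$ is $O(r+1/t)$, uniformly in $r$.
\item[(c)] There is an integer $B(r)$ such that any $B(r)$ consecutive spacings have sum at least $\psi(rt)$.
\item[(d)] $\mu_t$ tends to the unit mass at $0$ if and only if $\om$ is singular.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $|\delta_i^*|\le Dt$. If $y_i^*$ is farther than $rt+C_0$ from $t\,\partial W$, then $y_i+\psi(rt)\in Y(t)$ by Lemma \ref{lem:window}. This gives (b). For (c), cover $\overline W$ by $B(r)$ sets of diameter at most $r$. Among $B(r)+1$ consecutive indices, two have $y_i^*/t$ in the same set. Part (d) follows from (a), (b) and $N(t)\asymp t^k$.
\end{proof}

\section{Reduction to the badly approximable case}\label{sec:bad}

For $s\ge0$ put $\kappa(s)=\psi(e^s)/\psi(e^{s+1})$. Let $z(s)\in\Lambda_0$ be the vector of height $\psi(e^s)$, so that $|x(z(s))|\le e^s$.

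Let $U$ be an $m$-dimensional subspace spanned by vectors of $\Lambda_0$. Write the exterior product of a basis of $U\cap\Lambda_0$ as
\[
\Delta_U=\Delta_U'+\Delta_U''\wedge\bm e_{k+1},\qquad \Delta_U'\in\textstyle\bigwedge^m\RR^k,\quad\Delta_U''\in\bigwedge^{m-1}\RR^k .
\]
The product of any $m$ independent vectors of $U\cap\Lambda_0$ is a nonzero integer multiple of $\Delta_U$. Also $\Delta_U''\ne0$, because $U$ is not horizontal.

For $k=d$, the next lemma is a form of a theorem of Akhunzhanov and Moshchevitin \cite[Theorem 1]{AM}. We give a short proof based on their idea.

\begin{lemma}\label{lem:AM}
If $\kappa$ is bounded, then $\om$ is badly approximable.
\end{lemma}

\begin{proof}
Let $U$ be the span of $z(0),z(1),z(2),\ldots$, of dimension $m\le k+1$. For large $n$ it is spanned by $z(0),\ldots,z(n)$. Form a basis from $z(n)$ and those $z(j)$, $j<n$, which are not in the span of $z(j+1),\ldots,z(n)$. The exterior product of this basis is unchanged if each such $z(j)$ is replaced by $z(j)-\kappa(j)z(j+1)$. These vectors are horizontal and have length $O(e^n)$. Hence $0<|\Delta_U''|\ll\psi(e^n)e^{(m-1)n}\le\psi(e^n)e^{kn}$.
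\end{proof}

\begin{lemma}\label{lem:quiet}
For every $\om$ there is a constant $K$ such that $\kappa\le K$ on arbitrarily long intervals.
\end{lemma}

\begin{proof}
Let $m$ be the least integer for which there are arbitrarily long intervals on which the vectors $z(s)$ span a space of dimension at most $m$. By minimality, there is $A>0$ such that on every interval of length $A$ they span a space of dimension at least $m$.

Take a long interval $[s_0,s_1]$ on which they span an $m$-dimensional space $U$. The constants below do not depend on this interval. For $s_0\le s\le s_1-A$, the space $U$ is spanned by the vectors $z(s')$ with $s\le s'\le s+A$. Using this at $s_0$ and at $s$ gives
\[
|\Delta_U'|\ll e^{ms_0},\qquad |\Delta_U''|\ll e^{(m-1)s}\psi(e^s).
\]
The image of $U\cap\Lambda_0$ under $(x,h)\mapsto(e^{-s}x,h/\psi(e^s))$ has no nonzero vector shorter than $1$. By Minkowski's theorem its covolume is $\gg1$, so
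\[
e^{-ms}|\Delta_U'|+e^{-(m-1)s}|\Delta_U''|/\psi(e^s)\gg1 .
\]
The first term is negligible when $s-s_0$ exceeds a suitable constant $A'$. Thus $\psi(e^s)\asymp|\Delta_U''|e^{-(m-1)s}$ on $[s_0+A',s_1-A]$, and $\kappa\ll1$ on $[s_0+A',s_1-A-1]$.
\end{proof}

The distribution of ratios detects the large values of $\kappa$.

\begin{lemma}\label{lem:detect}
There are $b>0$ and an integer $A$ such that the following hold for all $K\ge1$.
\begin{itemize}
\item[(a)] If $\kappa$ is unbounded, then $\nu_t((K,\infty))\ge2b$ for some arbitrarily large $t$.
\item[(b)] If $s$ is large and $\kappa\le K$ on $[s-A,s+A]$, then $\nu_{e^s}((K^{2A},\infty))\le b$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:psi}(b), fix $r$ such that at least half of the spacings are at most $\psi(rt)$ for all large $t$. Put $B=B(r/e)$ and $b=1/(6B)$.

For (a), take a large $s$ with $\kappa(s)>BK^B$, and define $t$ by $rt=e^{s+1}$. Suppose that $\delta_i\le\psi(e^{s+1})$ and $i\le N(t)-B$. By Lemma \ref{lem:psi}(c),
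\[
\delta_i+\cdots+\delta_{i+B-1}\ge\psi(e^s)>BK^B\delta_i .
\]
So one of $\rho_{i+1},\ldots,\rho_{i+B-1}$ exceeds $K$. Each ratio arises from fewer than $B$ indices $i$. Hence a proportion at least $1/(3B)$ of the ratios exceed $K$.

For (b), choose $A$ so that $e^A\ge D$ and so that, for large $t$, the proportion of spacings exceeding $\psi(e^{-A}t)$ is below $b/2$. With $t=e^s$, every other spacing $\delta_i$ with $i\ge2$ satisfies $\rho_i\le\psi(e^{s-A})/\psi(e^{s+A})\le K^{2A}$.
\end{proof}

\begin{proposition}\label{prop:bad}
Suppose that one of the conditions {\rm(4)}, {\rm(5)}, {\rm(6)} of Theorem A' holds, or that $\om$ is nonsingular and $\mu_t$ is asymptotically almost periodic in $\Prob([0,\infty])$. Then $\om$ is badly approximable.
\end{proposition}

\begin{proof}
Under (4), the range of the almost periodic map is tight, by (AP1) and Prokhorov's theorem. So there is a compact interval in $(0,\infty)$ which, for large $t$, contains all but a proportion $b/3$ of the rescaled spacings. Hence $\nu_t((K,\infty))\le b$ for some $K$ and all large $t$. The same is clearly true under (6). In both cases $\kappa$ is bounded, by Lemma \ref{lem:detect}(a), and Lemma \ref{lem:AM} applies.

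Assume (5). By Lemmas \ref{lem:quiet} and \ref{lem:detect}(b), there is $K'$ such that $\nu_{e^s}((K',\infty])\le b$ on arbitrarily long intervals of $s$. By \eqref{eq:recur}, every limit point of $\nu_t$ gives the open set $(K',\infty]$ mass at most $b$. If $\kappa$ were unbounded, Lemma \ref{lem:detect}(a) would produce a limit point giving the closed set $[K'+1,\infty]$ mass at least $2b$. So $\kappa$ is again bounded.

In the last case, suppose that $\zeta_j=t_j^k\psi(t_j)\to0$ for some $t_j\to\infty$. Let $t=\lambda t_j$ with $\zeta_j^{-1/(4k)}\le\lambda\le\zeta_j^{-1/(2k)}$. By Lemma \ref{lem:psi}(b), all but a proportion $O(1/\lambda)$ of the normalized spacings are $O(\lambda^k\zeta_j)=O(\zeta_j^{1/2})$. By \eqref{eq:recur}, the only limit point of $\mu_t$ is the unit mass at $0$. This contradicts Lemma \ref{lem:psi}(d).
\end{proof}

\section{The spacing statistics of a lattice}\label{sec:lattice}

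In this section and the next, $\om$ is badly approximable. Put
\[
a_s(x,h)=(e^{-s}x,e^{ks}h),\qquad\Lambda_s=a_s\Lambda_0 .
\]
Let $X_c$ be the set of lattices of covolume one whose nonzero vectors all satisfy
\begin{equation}\label{eq:sep}
|h|\max(|x|,1)^k\ge c .
\end{equation}
It is compact by Mahler's criterion. As in Dani's correspondence \cite{Dani}, bad approximability gives $\Lambda_s\in X_c$ for all $s\ge0$ if $c>0$ is small. Fix such a $c$.

Let $W_0$ be a ball whose closure lies in $W$. There is $\varrho$ such that every lattice in $X_c$ meets every ball of radius $\varrho$. Choose $s_0>0$ and then $C$ so that $a_{-s_0}(W_0\times(0,C])$ contains such a ball, and set $X=X_c\cap a_{s_0}X_c$. Then for every $\Lambda\in X$ and $w\in\RR^k$,
\begin{equation}\label{eq:return}
\text{there is $p\in\Lambda$ with $w+x(p)\in W_0$ and $0<h(p)\le C$.}
\end{equation}
The set $X$ contains $\Lambda_s$ for $s\ge s_0$. It also contains the set $\Omega$ of limit points of $\Lambda_s$ as $s\to\infty$, which is nonempty, compact and invariant under every $a_s$.

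\subsection{Partitions of $W$}

Let $\Lambda\in X$ and $w\in W$. List the vectors $p\in\Lambda$ with $h(p)\ge0$ and $w+x(p)\in W$ by increasing height, as $p_0=0,p_1,p_2,\ldots$. We call $z_j=p_j-p_{j-1}$ the \emph{steps} of $w$. By \eqref{eq:sep} and \eqref{eq:return}, they satisfy $|x(z_j)|\le D$ and $1\ll h(z_j)\le C$.

For a word $\bm z=(z_1,\ldots,z_l)$ of lattice vectors of positive height, let $P_\Lambda(\bm z)$ be the set of $w\in W$ whose first $l$ steps form $\bm z$. With $p_j=z_1+\cdots+z_j$ we have, as in \cite[Proposition 5.1]{BHJRS},
\begin{equation}\label{eq:partition}
P_\Lambda(\bm z)=\bigcap_{j=0}^l\big(W-x(p_j)\big)\setminus\bigcup_p\big(W-x(p)\big).
\end{equation}
Here $p$ runs over the other vectors of $\Lambda$ with $0<h(p)<h(p_l)$, and only those with $|x(p)|\le D$ matter. We call $\bm z$ \emph{admissible} for $\Lambda$ if $P_\Lambda(\bm z)$ has positive volume.

Let $\mu_\Lambda^l$ be the probability measure which gives mass $\vol(P_\Lambda(\bm z))/v$ to the point $(vh(z_1),\ldots,vh(z_l))$. Put $\mu_\Lambda=\mu_\Lambda^1$, and let $\nu_\Lambda$ be the image of $\mu_\Lambda^2$ under $(h_1,h_2)\mapsto h_2/h_1$.

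\begin{lemma}\label{lem:approx}
The measures $\mu_\Lambda^l$, $\Lambda\in X$, have boundedly many atoms, and the following hold.
\begin{itemize}
\item[(a)] If $\Lambda,g\Lambda\in X$ and $\|g-I\|$ is small, then $|\vol P_{g\Lambda}(g\bm z)-\vol P_\Lambda(\bm z)|\ll\|g-I\|$ for admissible $\bm z$, and $\dist(\mu^l_{g\Lambda},\mu^l_\Lambda)\ll\|g-I\|$.
\item[(b)] Neighboring points of $Y(t)$ are at distance $\asymp t^{-k}$, and $\dist(\mu_t^l,\mu^l_{\Lambda_{\log t}})\ll1/t$.
\end{itemize}
The same bounds for the distances hold with $\nu$ in place of $\mu^l$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $p\in\Lambda$ with $|x(p)|\le D+1$ and $|h(p)|\le lC+1$. By \eqref{eq:sep}, the heights of its elements are $\gg1$ apart, so $\#Z=O(1)$. The first $l$ steps of $w$ are determined by which $p\in Z$ satisfy $w+x(p)\in W$. This bounds the number of atoms.

If $g$ is close to $I$, it preserves the order of the heights on $Z$, and $gZ$ contains every vector of $g\Lambda$ with $|x|\le D$ and $|h|\le lC$. So $g$ carries the first $l$ steps of $w$ for $\Lambda$ to those for $g\Lambda$, unless $w$ is within $O(\|g-I\|)$ of one of the sets $\partial W-x(p)$, $p\in Z$. This proves (a).

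For (b), let $\Lambda=\Lambda_{\log t}$ and $w=y_i^*/t$. By Lemma \ref{lem:window}, for $p\in\Lambda$ we have
\[
y_i+t^{-k}h(p)\in Y(t)\iff w+x(p)\in W,
\]
unless $w+x(p)$ is within $C_0/t$ of $\partial W$. By \eqref{eq:return}, the next point of $Y(t)$ is at distance at most $Ct^{-k}$. The distance is at least $\psi(Dt)\gg t^{-k}$. Moreover, for all but $O(t^{k-1})$ indices $i$, the $l$ spacings after $y_i$ are the numbers $t^{-k}h(z_j)$, where the $z_j$ are the steps of $w$. By inclusion--exclusion in \eqref{eq:partition}, together with \eqref{eq:count}, the number of $i$ with $y_i^*/t\in P_\Lambda(\bm z)$ is $t^k\vol P_\Lambda(\bm z)+O(t^{k-1})$. Since $N(t)=vt^k+O(t^{k-1})$, part (b) follows.

Finally, all these measures are supported in a fixed compact subset of $(0,\infty)^l$. For $l=2$ the map $h_2/h_1$ is Lipschitz on that set.
\end{proof}

\subsection{Admissible steps span}

\begin{lemma}\label{lem:span}
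Each $\Lambda\in\Omega$ contains a sequence $z_1,z_2,\ldots$ which takes finitely many values, spans $\RR^{k+1}$, and has every $z_j$ and every pair $(z_j,z_{j+1})$ admissible.
\end{lemma}

\begin{proof}
The union of the sets $P_\Lambda(z,z')$ over inadmissible pairs is null. As $\Lambda$ is countable, there is $w\in W$ such that no point $w+x(p)$, $p\in\Lambda$, lies in this union. Let $z_1,z_2,\ldots$ be the steps of $w$. The steps of $w+x(p_{j-1})$ are $z_j,z_{j+1},\ldots$. Thus $(z_j,z_{j+1})$ is admissible, and so is $z_j$.

Every $p\in\Lambda$ with $h(p)>0$ and $|x(p)|$ sufficiently small is one of the $p_j$, and hence is a sum of steps. The lattices $a_{-s}\Lambda\in\Omega$ have bases of bounded length, so $\Lambda$ has a basis with $|x|\ll e^{-s}$. After changing signs, its heights are positive. Taking $s$ large shows that the steps span.
\end{proof}

\section{Proof of Theorem A' (Necessity of Algebraicity)}\label{sec:rigid}

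For $\xi\in\RR^k$ let $n_\xi(x,h)=(x,h+\xi\cdot x)$. Then
\begin{equation}\label{eq:conj}
a_sn_\xi a_{-s}=n_{e^{(k+1)s}\xi}.
\end{equation}

\begin{proposition}\label{prop:pair}
If $\om$ is badly approximable and $\Phi$ is not a field, then there are $\Lambda\in\Omega$ and $\xi\ne0$ with $n_\xi\Lambda\in\Omega$.
\end{proposition}

\begin{proof}
Choose $s_j\to\infty$ with $s_{j+1}-s_j\ge1$ such that $\Lambda_{s_j}$ converges. Then $\Lambda_{s_{j+1}}=g_j\Lambda_{s_j}$ with $g_j\to I$. For large $j$, block elimination gives $g_j=n_{\xi_j}q_j$, where $\xi_j\to0$, $q_j\to I$, and $q_j$ preserves the horizontal hyperplane.

Suppose that $\xi_j=0$ for some large $j$. Then $M=q_j^{-1}a_{s_{j+1}-s_j}$ maps $\Lambda_{s_j}$ onto itself. It preserves and contracts the horizontal hyperplane, and $h\circ M=\lambda h$ with $\lambda>1$. Thus $\lambda$ is a simple eigenvalue of $M$. The height maps $\Lambda_{s_j}$ isomorphically onto $e^{ks_j}\Gamma$. So $\lambda\Gamma=\Gamma$, and multiplication by $\lambda$ on $\Phi$ has the same characteristic polynomial as $M$. This polynomial is the minimal polynomial of $\lambda$ raised to the power $\dim_{\QQ(\lambda)}\Phi$. The power must be $1$. Since $1\in\Phi$, we get $\Phi=\QQ(\lambda)$, contrary to our assumption.

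So for large $j$ we can define $\tau_j>0$ by $e^{(k+1)\tau_j}|\xi_j|=1$. By \eqref{eq:conj},
\[
\Lambda_{s_{j+1}+\tau_j}=n_{\xi_j/|\xi_j|}\,(a_{\tau_j}q_ja_{-\tau_j})\,\Lambda_{s_j+\tau_j}.
\]
Conjugation by $a_{\tau_j}$ fixes the diagonal blocks of $q_j$ and shrinks its off-diagonal block. Hence the middle factor tends to $I$. Now pass to a subsequence along which $\Lambda_{s_j+\tau_j}$ and $\xi_j/|\xi_j|$ converge.
\end{proof}

Different pairs of steps may have the same ratio, so a small shear might merely permute the atoms of $\nu_\Lambda$. We avoid this by working near a measure with as many atoms as possible.

\begin{proposition}\label{prop:rigid}
Let $\om$ be badly approximable. If $\nu_t$ or $\mu_t$ is asymptotically almost periodic in $\log t$, or if condition {\rm(6)} holds, then $\Phi$ is a field.
\end{proposition}

\begin{proof}
Suppose not, and take $\Lambda$ and $\Lambda'=n_\xi\Lambda$ from Proposition \ref{prop:pair}. By Lemma \ref{lem:approx}, the set of limit points of $\nu_t$ is $\mathcal N=\{\nu_L:L\in\Omega\}$.

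Assume first that $\dist(\nu_t,f(\log t))\to0$ with $f$ almost periodic. If $L=\lim\Lambda_{r_j}$ with $r_j\to\infty$, then $\nu_{a_sL}=\lim f(s+r_j)$ for every real $s$. By (AP1), the map $s\mapsto\nu_{a_sL}$ is almost periodic and its range is dense in $\mathcal N$. By \eqref{eq:conj} and Lemma \ref{lem:approx}(a), the maps belonging to $\Lambda$ and $\Lambda'$ are asymptotic as $s\to-\infty$. So (AP3) gives
\begin{equation}\label{eq:same}
\nu_{a_s\Lambda}=\nu_{a_s\Lambda'}\qquad\text{for all }s\in\RR .
\end{equation}
Choose $\nu\in\mathcal N$ with the largest number of atoms. By (AP2) and compactness, there are $s_j\to-\infty$ and $L\in\Omega$ with $a_{s_j}\Lambda\to L$ and $\nu_L=\nu$. Write
\begin{equation}\label{eq:gj}
a_{s_j}\Lambda=g_jL,\qquad a_{s_j}\Lambda'=g_j'L,\qquad g_j'=n_{\xi_j}g_j,\qquad\xi_j=e^{(k+1)s_j}\xi ,
\end{equation}
where $g_j$ and $g_j'$ tend to $I$.

Surround the atoms of $\nu$ by disjoint open intervals. For large $j$, the measure $\nu_{g_jL}$, which equals $\nu_{g_j'L}$ by \eqref{eq:same}, has an atom in each interval. By maximality it has exactly one in each. Let $(z,z')$ be admissible for $L$. By Lemma \ref{lem:approx}(a), for large $j$ its images under $g_j$ and $g_j'$ are admissible for $g_jL$ and $g_j'L$. The two resulting ratios are atoms in the interval around $h(z')/h(z)$. Therefore
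\begin{equation}\label{eq:ratios}
\frac{h(g_jz')}{h(g_jz)}=\frac{h(g_j'z')}{h(g_j'z)} .
\end{equation}
There are finitely many admissible pairs, so one large $j$ works for all of them. Then $h(g_j'z)/h(g_jz)$ is constant along the sequence which Lemma \ref{lem:span} provides for $L$. That sequence spans, so the linear forms $h\circ g_j'$ and $h\circ g_j$ are proportional. In other words, $h+\xi_j\cdot x$ is a multiple of $h$. This is false, since $\xi_j\ne0$.

If instead $\mu_t$ is asymptotically almost periodic, repeat the argument with $\mu$ in place of $\nu$ and single steps in place of pairs. It gives $h(g_jz)=h(g_j'z)$ for every admissible $z$, and the same contradiction follows.

Finally, under (6) every measure in $\mathcal N$ is supported in $\mathcal R$. Take any $s_j\to-\infty$ for which $a_{s_j}\Lambda$ converges, say to $L$, and use the notation \eqref{eq:gj}. For an admissible pair, both sides of \eqref{eq:ratios} eventually lie in the finite set $\mathcal R$, and they have the same limit. So \eqref{eq:ratios} holds for large $j$, and we conclude as before.
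\end{proof}

Propositions \ref{prop:bad} and \ref{prop:rigid} show that (5) and (6) each imply (1).

Now assume (4). Then $\om$ is badly approximable, so the measures $\mu_t$ are supported in a fixed compact subset of $(0,\infty)$ by Lemma \ref{lem:approx}(b). Tightness then gives $u(t)\asymp N(t)$. Thus the rescaled distributions for large $t$, and their limit points, lie in $\Prob(J)$ for some compact $J\subset(0,\infty)$. Rescaling a measure to have mean one is a continuous operation on the compact space $\Prob(J)$, so it preserves asymptotic almost periodicity. The mean of $\mu_t$ is $(y_N-y_1)N/(N-1)$, which tends to $1$. Hence $\mu_t$ is asymptotically almost periodic, and Proposition \ref{prop:rigid} gives (1).

The implications (2)$\Rightarrow$(3)$\Rightarrow$(6) are trivial. It remains to show that (1) implies (2), (4) and (5), which we do in Section \ref{subsec:torus}.

\section{Proof of Theorem B' (Quasiperiodicity)}\label{sec:qp}

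\subsection{The torus of lattices}\label{subsec:torus}

Let $\Phi$ be a field. We use the well-known fact that $\Lambda_s$ is then asymptotic to a compact orbit of an abelian group; compare \cite{Sha}. This is the geometric form of the argument with units in \cite{HR}.

Write $\Phi\otimes\RR=\mathcal A\times\RR$. The last factor comes from the inclusion $\Phi\subset\RR$, and the algebra $\mathcal A$, a product of copies of $\RR$ and $\CC$, comes from the other embeddings. Let $\sigma(\gamma)$ be the component of $\gamma$ in $\mathcal A$. The linear extension of $\gamma\mapsto(\gamma^*,\gamma)$ maps $\mathcal A$ isomorphically onto the horizontal hyperplane, and we use it to identify $\mathcal A$ with $\RR^k$. Then $\gamma^*=\sigma(\gamma)+\gamma\bm b$ for a fixed $\bm b\in\RR^k$. The lattice $\Lambda^\circ=\{(\sigma(\gamma),\gamma):\gamma\in\Gamma\}$ therefore satisfies
\begin{equation}\label{eq:asymp}
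\Lambda_s=q_sa_s\Lambda^\circ,\qquad q_s(x,h)=(x+e^{-(k+1)s}h\bm b,\,h).
\end{equation}

Let $\mathcal T$ be the identity component of the group of elements of norm one in $\mathcal A\times\RR$, acting by multiplication. It has dimension $k$ and contains every $a_s$. The stabilizer $\mathcal U$ of $\Lambda^\circ$ consists of those units of the order $\{\alpha\in\Phi:\alpha\Gamma\subset\Gamma\}$ which lie in $\mathcal T$. It is discrete, and by Dirichlet's unit theorem it is cocompact. So we may identify $\mathcal T\Lambda^\circ=\mathcal T/\mathcal U$ with $\TT^k$, and $a_s\Lambda^\circ$ then becomes $\bm\theta s$ for some $\bm\theta\in\RR^k$.

The norms of the nonzero elements of $\Gamma$ are bounded away from zero. Hence $|h||x|^k\gg1$ for all nonzero vectors of all lattices in $\mathcal T\Lambda^\circ$. It follows that $\om$ is badly approximable, and that $\mathcal T\Lambda^\circ\subset X$ if $c$ was chosen small enough.

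Define $G_l(L)=\mu_L^l$ for $L\in\mathcal T\Lambda^\circ$. This map is Lipschitz by Lemma \ref{lem:approx}(a). By the same lemma and \eqref{eq:asymp},
\begin{equation}\label{eq:close}
\dist\big(\mu^l_{\Lambda_{\log t}},G_l(\bm\theta\log t)\big)\ll t^{-k-1}.
\end{equation}
With Lemma \ref{lem:approx}(b), this proves the upper bound in Part (1). Here and below, the bound for $\nu_t$ follows from the case $l=2$. In particular, conditions (4) and (5) of Theorem A' hold.

For condition (2) we argue as in \cite[Section 3]{HR}. Write $a_{\log t}$ as the product of a unit $u(t)\in\mathcal U$ and an element of a fixed compact subset of $\mathcal T$. If $\delta$ is a spacing at scale $t$, then $a_{\log t}(\sigma(\delta),\delta)$ is bounded, by Lemma \ref{lem:approx}(b). So $u(t)\delta$ corresponds to a bounded vector of $\Lambda^\circ$, and there are finitely many of these. This completes the proof of Theorem A'.

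For any $L\in\Omega$, the atoms of $\mu_{a_sL}$ are positive and lie in $ve^{ks}h(L)$. Since $h(L)$ is countable,
\begin{equation}\label{eq:moves}
s\mapsto\mu_{a_sL}\quad\text{is not constant.}
\end{equation}
This applies to $L=\Lambda^\circ$, which lies in $\Omega$ by \eqref{eq:asymp} and recurrence on the torus.

If $R=[0,1)^d$, then $\mu_t$ is constant on $(n,n+1]$ for each integer $n$. An error $o(1/t)$ would imply that $G_1(\bm\theta\log t)$ oscillates by $o(1/n)$ on $[n,n+1]$. Summing over $n$, the oscillation of $G_1(\bm\theta s)$ on intervals of any fixed length would tend to zero as $s\to\infty$. This contradicts (AP2) and \eqref{eq:moves}, and Part (1) is proved.

\subsection{The oscillator}

Assume the hypotheses of Part (2). Put $t_0=\frac12\sum_j\omega_j$, so that $T=t+t_0$. Here $v=1/(d!\,\omega_1\cdots\omega_d)$, and the formula $N(t)=\#\{\bm m\in\ZZ_{\ge0}^d:\bm m\cdot\om<t\}$ makes sense for all real $t$. We need the following estimate of classical type.

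\begin{lemma}\label{lem:weyl}
For all real $t$ we have $N(t)=v(t+t_0)_+^d+O\big((1+t_+)^{d-2+\epsilon}\big)$. The error is not $o(t^{d-2})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Let $\bm m'=(m_2,\ldots,m_d)$ and $\om'=(\omega_2,\ldots,\omega_d)$. Then $N(t)$ is the sum of $\lceil(t-\bm m'\cdot\om')/\omega_1\rceil$ over all $\bm m'\ge0$ with $\bm m'\cdot\om'<t$.

The number $\alpha=\omega_2/\omega_1$ is an algebraic irrational. By Roth's theorem, its first $n$ multiples have discrepancy $O(n^{-1+\epsilon})$ modulo one \cite[Chapter 2, \S3]{KN}. Koksma's inequality \cite[Chapter 2, \S5]{KN} then gives $\sum_{m<n}(\{m\alpha+\beta\}-\frac12)=O(n^\epsilon)$, uniformly in $\beta$. Applying this to the sum over $m_2$, we get
\[
N(t)=\frac1{\omega_1}\sum_{\bm m'\ge0}\Big(t+\frac{\omega_1}2-\bm m'\cdot\om'\Big)_++O(t^{d-2+\epsilon}).
\]
We have included here $O(t^{d-2})$ additional bounded terms, with $t\le\bm m'\cdot\om'<t+\omega_1/2$. For $j\ge1$ and fixed $\omega>0$, the midpoint rule gives
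\[
\sum_{m\ge0}(x-m\omega)_+^j=\frac{(x+\omega/2)_+^{j+1}}{(j+1)\omega}+O\big((1+x_+)^{j-1}\big),
\]
with no error if $x\le-\omega/2$. Use this to sum over $m_2,\ldots,m_d$ in turn. Each step contributes a total error $O(t^{d-2})$, and the first claim follows.

For the second claim, note that as $\beta\to0^+$,
\[
\beta\int_0^\infty e^{-\beta T}N(T-t_0)\,dT=\prod_{j=1}^d\frac1{2\sinh(\beta\omega_j/2)}=\frac{d!\,v}{\beta^d}\Big(1-\frac{\beta^2}{24}\sum_j\omega_j^2+O(\beta^4)\Big).
\]
An error $o(t^{d-2})$ would make the left side equal to $d!\,v\beta^{-d}+o(\beta^{2-d})$.
\end{proof}

Translates of a simplex intersect in a homothetic simplex. To be precise, let $S\subset\RR^d$ be a finite set containing $0$. Define $\bm p(S)$ by $p_j(S)=-\min_{\bm x\in S}x_j$, and put $\chi(S)=\max_{\bm x\in S}(\bm x+\bm p(S))\cdot\om\ge0$. Then
\begin{equation}\label{eq:intersect}
\bigcap_{\bm x\in S}(tR-\bm x)=\bm p(S)+(t-\chi(S))R
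\end{equation}
if $t>\chi(S)$, and otherwise the intersection is empty. When $S\subset\ZZ^d$, the intersection contains exactly $N(t-\chi(S))$ integer points.

Consider a word $(\gamma_1,\ldots,\gamma_l)$ of positive elements of $\Gamma$, and let $\bm z$ be the corresponding word in $\Lambda_{\log T}$. Only $O(1)$ words occur as consecutive spacings of $Y(t)$ or are admissible for $\Lambda_{\log T}$. For each of them, $O(1)$ sets matter in \eqref{eq:partition}. The point $y_i$ is followed in $Y(t)$ by the given spacings exactly when $y_i^*$ lies in the set \eqref{eq:partition} with $W$ replaced by $tR$ and each $x(p)$ replaced by $Tx(p)\in\ZZ^d$. So one inclusion--exclusion, with $O(1)$ terms, gives both
\[
\#\{i:\ y_i\text{ is followed by }\gamma_1,\ldots,\gamma_l\}=\sum_S\pm N(t-\chi(S))
\]
and
\[
T^d\vol P_{\Lambda_{\log T}}(\bm z)=\sum_S\pm v\,(T-\chi(S))_+^d .
\]
By Lemma \ref{lem:weyl} these differ by $O(T^{d-2+\epsilon})$, and so do $N(t)$ and $vT^d$. Thus corresponding atoms of $\mu_t^l$ and $\mu^l_{\Lambda_{\log T}}$ differ by $O(T^{-2+\epsilon})$ in both mass and position. The last $l$ indices of the window contribute only $O(T^{-d})$. Together with \eqref{eq:close}, this proves the upper bound in Part (2).

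For the lower bound, the atoms of $\mu_t$ have the form $N(t)\gamma$, and those of $G_1(\bm\theta\log T)$ have the form $vT^d\gamma'$. Here $\gamma,\gamma'\in\Gamma$ are $\asymp T^{-d}$, and $|\gamma^*|,|\gamma'^*|\ll T$. If $\gamma\ne\gamma'$, bad approximability gives $|\gamma-\gamma'|\gg T^{-d}$. So every atom of $\mu_t$ is at distance $\gg|N(t)-vT^d|/T^d$ from the support of $G_1(\bm\theta\log T)$. Take as test function the distance to this support, truncated at $1$. This gives
\[
\dist\big(\mu_t,G_1(\bm\theta\log T)\big)\gg|N(t)-vT^d|/T^d ,
\]
which is not $o(T^{-2})$ by Lemma \ref{lem:weyl}. \qed

\section{Proof of Theorem C' (Limits and Periods)}\label{sec:limits}

\subsection{Part (1)}

The singular case is Lemma \ref{lem:psi}(d). For nonsingular $\om$, the criterion for almost periodicity follows from Propositions \ref{prop:bad} and \ref{prop:rigid} and Theorem B'. If $\mu_t$ converged, then $\Phi$ would be a field and $\mu_L$ would be constant on $\Omega$. This contradicts \eqref{eq:moves}.

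\subsection{Part (2)}

If $\Phi$ is a quadratic field then $k=1$, and $G_1(\bm\theta s)$ is periodic.

Conversely, suppose that $\om$ is nonsingular and that $\mu_t$ is asymptotically periodic, with period $\tau>0$. Then $\Phi$ is a field, and $s\mapsto\mu_{a_s\Lambda^\circ}$ has period $\tau$ by (AP3). Let $H'$ be the identity component of the closure of $\{a_{n\tau}:n\in\ZZ\}$ in $\mathcal T/\mathcal U$. Let $H$ be the connected Lie subgroup of $\mathcal T$ with the same Lie algebra. By continuity,
\begin{equation}\label{eq:inv}
\mu_{\eta a_s\Lambda^\circ}=\mu_{a_s\Lambda^\circ}\qquad(\eta\in H,\ s\in\RR).
\end{equation}
Comparing atoms shows that the last coordinate $h(\eta)$ takes countably many values on $H$. Hence it is identically $1$. The only element of $\mathcal U$ with last coordinate $1$ is the identity. So $H\to H'$ is an isomorphism, and $H$ is compact.

Some $a_{n\tau}$ with $n\ge1$ lies in $H'$. Write $a_{n\tau}=\eta u$ with $\eta\in H$ and $u\in\mathcal U$. Then $u>1$, and its images under the other $k$ embeddings of $\Phi$ all have the same modulus $r<1$. In particular $u$ has degree $k+1$.

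Such a unit exists only if $k\le2$. This goes back to Minkowski \cite{Min}, and the following argument is the one used by Smyth \cite{Smy}. If $k\ge3$, there are conjugates $\alpha,\beta\ne u$ with $\beta\notin\{\alpha,\bar\alpha\}$. Apply to the equation $\alpha\bar\alpha=\beta\bar\beta$ a Galois automorphism taking $\alpha$ to $u$. The left side acquires modulus at least $ur$, while the right side keeps modulus $r^2$. This is a contradiction.

Suppose that $k=2$. The conjugates of $u$ are distinct, so $\eta\ne1$. Since $H$ is compact, connected and nontrivial, we must have $\mathcal A=\CC$, with $H$ the group of rotations. Let $|\cdot|_W$ be the norm whose open unit ball is $W-W$. For any $L\in X$, the smallest atom of $\mu_L$ is
\[
v\min\{h(z):\ z\in L,\ h(z)>0,\ |x(z)|_W<1\}.
\]
By \eqref{eq:inv}, the lowest vector $z\in\Lambda^\circ$ with $h(z)>0$ and $|\eta x(z)|_W<e^s$ therefore does not depend on $\eta\in H$. Let $z$ be this vector for $s=0$. For $s<0$ it remains the lowest one exactly when $|\eta x(z)|_W<e^s$. So $|\eta x(z)|_W$ is independent of $\eta$. Since $x(z)\ne0$, the set $W-W$ is a disc in $\CC$. This is impossible if $\overline R$ is a polytope. Hence $k=1$.

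\subsection{Part (3)}

Suppose that $\nu_t\to\nu$. By Proposition \ref{prop:bad}, $\om$ is badly approximable. Fix $L\in\Omega$. Then $\nu_{a_sL}=\nu$ for all $s$.

All simplices of a given dimension are affinely equivalent. So \eqref{eq:intersect} shows that, for a finite set $S\ni0$ and $\lambda>0$,
\[
\frac1v\vol\bigcap_{\bm x\in S}(W-\lambda\bm x)=\prod_i\big(1-\lambda\chi_i(S)\big)_+^{d_i}.
\]
Here the $d_i$ are the dimensions of the factors of $\overline R$, and the $\chi_i(S)$ do not depend on $\lambda$.

Only finitely many vectors of $L$ play a role in \eqref{eq:partition} for the lattices $a_sL$ with $0\le s\le1$. By inclusion--exclusion, for any $\rho$ the mass $\nu_{a_sL}(\{\rho\})$ is a fixed finite integer combination of such products, with $\lambda=e^{-s}$. On some interval of $\lambda$ it is therefore a polynomial whose constant term is an integer. As the mass does not depend on $\lambda$, it equals that integer.

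Thus $\nu$ is the unit mass at a single point $\rho$. The heights of the sequence in Lemma \ref{lem:span} then form a geometric progression with ratio $\rho$. They take finitely many values, so $\rho=1$. By \eqref{eq:sep} the sequence is constant, and so it cannot span $\RR^{k+1}$. This contradiction completes the proof. \qed

\section{Worked examples}\label{sec:example}

Let $\omega_1$ be the smallest root of $x^3-7x^2+14x-7$ and let $\omega_2=\omega_1^2$. This totally real example is treated in \cite[Section 6]{HR} using two angles and two rates. The rates $\bm\beta\approx(1.96080,-0.70061)$ are defined in terms of two independent units $\epsilon_1,\epsilon_2$ of $\Gamma=\ZZ[\omega_1]$. The requirement is that $\beta_1\log|\epsilon_1|+\beta_2\log|\epsilon_2|$ take the values $-2,1,1$ at the three embeddings.

The squares of these units generate a subgroup of finite index in $\mathcal U$, which may be used in place of $\mathcal U$ in Section \ref{subsec:torus}. In $\mathcal T$ we have
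\[
a_s=(\epsilon_1^{-2})^{s\beta_1/2}(\epsilon_2^{-2})^{s\beta_2/2}.
\]
So the two frequencies $\bm\theta=\bm\beta/2\approx(0.9804,-0.3503)$ suffice. For the corresponding oscillator, the window contains $N\asymp T^2$ levels. Theorem B thus determines the number of occurrences of each ratio with an error of only $O(N^\epsilon)$.

Next let $\om=(\sqrt2,\sqrt3)$. The frequencies are algebraic, but $\sqrt6\notin\Phi$. By Theorem A, infinitely many ratios occur, and their distribution is not asymptotically almost periodic. Adding a degree of freedom with $\omega_3=\sqrt6$ makes the set of ratios finite. The normalized spacing distribution is then asymptotically quasiperiodic, but by Theorem C it is not asymptotically periodic.

Finally, the resonant oscillator with $\om=(\sqrt2,1+\sqrt2)$ has $\Gamma=\ZZ[\sqrt2]$ and $k=1<d$. The statistics of its distinct levels are asymptotically periodic in $\log\E$, and $\log(3+2\sqrt2)$ is a period.

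\end{document}
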